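\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{times,amsmath,amssymb}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\step}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\ar}[1]{\mathit{#1}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Computing Simulations Is as Hard as\\ Running Symbolic Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
The simulation preorder of a Kripke structure with $n$ states and $m$ transitions can be computed in $O(mn)$ time, and no truly subcubic algorithm is known. We show that simulation and stuttering simulation are hard for a whole class of computations with this cost. Consider any program that makes $n$ adaptive calls to the predecessor transformer of a graph with $n$ vertices and $m$ edges, and takes $n^2$ other steps. Its outcome reduces to a single simulation query on $\tO(n)$ states and $\tO(n+m)$ transitions. A polynomial improvement for simulation would therefore speed up every such program. We also give linear-time reductions between simulation and stuttering simulation. Finally, under the Orthogonal Vectors hypothesis, the $p$ classes of stuttering simulation equivalence cannot be computed in $O(mp^{1-\varepsilon}+p^{O(1)})$ time.
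\end{abstract}

\section{Introduction}

\paragraph{\textbf{The Problem.}}
Simulation equivalence and its stuttering variant are used to shrink a system before model checking. They give smaller quotients than the corresponding bisimulations, at a much higher known cost. Let a Kripke structure (KS) have $n$ states and $m$ transitions, and let $p$ be the number of classes of the equivalence being computed. Stuttering bisimulation took $O(mn)$ time in 1990~\cite{gv90} and now takes $O(m\log n)$~\cite{gjkw17}. For simulation, the worst-case exponent on dense structures is still three. We ask what it would take to lower this exponent, and how much stuttering adds to the cost.

\paragraph{\textbf{State of the Art.}}
The $O(mn)$ bound is due to Henzinger, Henzinger and Kopke~\cite{hhk95} and to Bloom and Paige~\cite{bp95}. It was refined to $O(pm)$ by Ranzato and Tapparo~\cite{rt07}, and C\'ec\'e~\cite{cece17} obtained the same time in less space. Our starting point is the first algorithm for stuttering simulation, by Ranzato and Tapparo~\cite{rt09}. It takes $O(p^2(m+pe))$ time, where $e$ counts the transitions between classes, and it contains an $O(pm)$ test of whether a given preorder is a stuttering simulation.

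On the hardness side, Groote and Martens~\cite{gm24} derive an $n^{2-o(1)}$ bound from the Strong Exponential Time Hypothesis (SETH). Cairo and Rizzi~\cite{cr17} ask whether simulation is subcubic. They reduce to it Boolean matrix multiplication and the verification of a $(\max,\times)$ product with one Boolean factor. Both problems have truly subcubic algorithms, so these reductions do not account for the exponent three. A cubic bound does follow from the NFA Acceptance hypothesis of Bringmann et al.~\cite{bgkl24}, because an automaton accepts a word exactly when it simulates the path that spells the word and an end marker. That hypothesis concerns one particular monotone computation. Hypotheses about single problems can fail, as those on 3SUM and APSP recently did~\cite{av26}, so hardness for a class of problems is much safer evidence.

\paragraph{\textbf{Main Contributions.}}
The class we consider is that of \emph{symbolic programs}. These are arbitrary RAM programs that access a graph $G$ through the predecessor transformer $\pre$. The argument of a call may depend in any way on the earlier answers. A run with $N$ calls and $N^2$ other instructions, on a graph with at most $N$ vertices, takes $O(N|G|+N^2)$ time when executed directly.

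\begin{itemize}
\item[(1)] Our main result (Theorem~\ref{main}) turns every such run into \emph{one} simulation query on $\tO(N)$ states and $O(|G|)+\tO(N)$ transitions. Solving the query in $O(mn)$ time gives back the cost of direct execution, up to logarithmic factors, so the reduction is tight at every density. In particular, an $O(n^{3-\varepsilon})$ simulation algorithm would lower the amortized cost of $\pre$ to $\tO(N^{2-\varepsilon})$ in all these programs at once. The theorem also gives a barrier to subquadratic space.

\item[(2)] Simulation and stuttering simulation reduce to each other in linear time (Theorem~\ref{equiv}). So their complexities agree as functions of $n$ and $m$, and (1) applies to both.

\item[(3)] A small quotient does not make stuttering simulation near-linear. Under the Orthogonal Vectors hypothesis, the product $pm$ is needed even if an arbitrary polynomial in $p$ is granted for free. The $O(pm)$ test of~\cite{rt09} is then optimal up to subpolynomial factors (Theorem~\ref{ov}).
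\end{itemize}

The obstacle to (1) is negation. The simulation game is monotone, and a player who moves along $G$ can certify only one of the two possible answers to a question $v\in\pre(S)$. A general program needs both. We give a copy of $G$ to each player, so that one certifies the positive answers and the other the negative ones. A sparse gadget that exchanges the positions of the two tokens brings these answers together. The rest of the program is encoded in the $\tO(N^2)$ pairs of states, using only $\tO(N)$ further transitions.

Several ingredients are borrowed. The emulation of a RAM by a cyclic circuit, with read-once cells and an online routing network, is due to Heath, Kolesnikov and Ostrovsky~\cite{hko23} and Heath~\cite{heath}. We prove the version we need, which has oracle calls and a succinct layout. Cairo and Rizzi~\cite{cr17} already embed permutation networks in simulation games. We also use dual-rail logic~\cite{gold77}, packing on the butterfly~\cite{lei92}, and a gadget in the style of defender's forcing~\cite{js08}.

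We do not decide whether simulation has a truly subcubic algorithm. Nor do we derive its hardness from the online matrix-vector (OMv) conjecture~\cite{hkns15}: there the queries come from outside, whereas here the program that produces them is known.

\section{Background}

\paragraph{\textbf{Notation.}}
We write $[n]=\{0,\dots,n-1\}$, and $z_i$ for bit $i$ of an integer $z$, with $z_0$ least significant. The truth value of a condition $\phi$ is $[\phi]$, and $\tO$ hides polylogarithmic factors. For a relation $E$ we put $E(a)=\{a'\mid (a,a')\in E\}$. A graph is a relation $G$ on $[n]$, with $|G|$ edges, and $\pre(S)=\{v\mid G(v)\cap S\neq\varnothing\}$. In a KS $\cK=(\Sigma,\to,\ell)$ with $n$ states, the labels are given as integers in $[n]$, and $\to$ need not be total. A transition is \emph{inert} if its endpoints have the same label, and \emph{visible} otherwise.

\paragraph{\textbf{Simulation and Stuttering Simulation.}}
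Let $R$ relate only states with equal labels. It is a \emph{simulation} if, whenever $s\,R\,t$ and $s\to s'$, some $t\to t'$ has $s'\,R\,t'$. It is a (divergence blind) \emph{stuttering simulation} if, whenever $s\,R\,t$ and $s\to s'$, some path $t=t_0\to\dots\to t_k$ with $k\geq0$ has $s\,R\,t_i$ for all $i<k$ and $s'\,R\,t_k$. The largest relations of these two kinds are preorders, written $\preceq$ and $\leq$ respectively. A \emph{query} asks whether one given pair is in the preorder.

The strongly connected components of the inert transitions can be contracted, and inert loops deleted, in $O(n+m)$ time without affecting $\leq$~\cite[Section~5]{rt09}. We also use the following fact:
\begin{equation}\label{inert}
\text{if } s\to s' \text{ is inert, then } s'\leq s .
\end{equation}
Indeed, the identity together with $(s',s)$ is a stuttering simulation, since the path $s\to s'\to u$ answers any transition $s'\to u$.

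\paragraph{\textbf{Symbolic Programs.}}
A \emph{symbolic program} is a deterministic word RAM program whose input is a graph $G$ on $[n]$ and a bit string $x$. The string is initially in memory. The graph is reached through a special instruction, a \emph{call}, which replaces the set $S\subseteq[n]$ stored in a fixed region of memory by $\pre(S)$. Sets are stored one bit per word. A run is \emph{$N$-bounded} if $n\leq N$, $|x|\leq N^2$, and it accepts or rejects after at most $N$ calls and $N^2$ other instructions. As usual, words have $O(\log N)$ bits, and each ordinary instruction touches $O(1)$ words and is computable in time polynomial in the word length.

\section{Matrix Systems}

We build KSs through an intermediate notation. A \emph{matrix system} of dimension $D$ has unknowns $X_1,\dots,X_c\in\{0,1\}^{[D]\times[D]}$ and, for each $i$, one equation of the form
\[
X_i=X_j\vee X_k,\qquad X_i=X_j\wedge X_k,\qquad\text{or}\qquad X_i=\step{E}{F}X_j .
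\]
Here $\vee$ and $\wedge$ act entrywise, $E$ and $F$ are relations on $[D]$, and
\[
(\step{E}{F}X)(a,b)=[\,\exists a'\in E(a)\ \forall b'\in F(b):\ X(a',b')=1\,].
\]
The equations may be recursive. They are monotone, so the system has a least solution. Its \emph{weight} is the sum of $|E|+|F|$ over the equations of the third form. Nested expressions abbreviate equations with auxiliary unknowns. We write $I$ for the identity on $[D]$ and $\op{dec}$ for $\{(a,a-1)\mid 0<a<D\}$.

\begin{lemma}\label{system}
Given a system with $c$ equations, dimension $D$ and weight $W$, one can build a KS with $O(cD)$ states and $O(cD+W+c^2)$ transitions, in time linear in its size, with the following property. It has states $L_i(a)$ and $R_i(b)$ such that $X_i(a,b)=1$ in the least solution iff $L_i(a)\not\preceq R_i(b)$.
\end{lemma}

\section{Stuttering versus Plain Simulation}

In the definition of $\leq$, the simulating state chooses a separate path for each challenge. Without inert cycles, one initial path serves all challenges. This is the idea behind the bottom states of~\cite{gv90,rt09}. For a relation $R$, let $\Phi(R)$ consist of the pairs $(s,t)$ with $\ell(s)=\ell(t)$ that satisfy at least one of these conditions:
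\begin{itemize}
\item[(a)] some inert $t\to t'$ has $s\,R\,t'$;
\item[(b)] every inert $s\to s'$ has $s'\,R\,t$, and for every visible $s\to s'$ some visible $t\to t'$ has $s'\,R\,t'$.
\end{itemize}

\begin{lemma}\label{phi}
If $\cK$ has no inert cycle, then $\leq$ is the greatest fixpoint of $\Phi$.
\end{lemma}

The complement of this fixpoint is defined by a matrix system with a constant number of equations, which gives the following result.

\begin{theorem}\label{equiv}
From a KS with $n$ states and $m$ transitions one can compute, in $O(n+m)$ time, a KS with $O(n)$ states and $O(n+m)$ transitions and two maps $L,R$ into its states, such that $s\leq t$ iff $L(s)\preceq R(t)$. The same holds with $\leq$ and $\preceq$ exchanged.
\end{theorem}

\section{Encoding Symbolic Programs}

\begin{theorem}[\textbf{Universality}]\label{main}
Fix a symbolic program $\Pi$. Given $G$, $x$ and $N$ such that the run of $\Pi$ on $(G,x)$ is $N$-bounded, one can build a KS with
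\[
N\polylog N\ \text{ states}\qquad\text{and}\qquad O(|G|+|x|)+N\polylog N\ \text{ transitions},
\]
and two states $s,t$ such that the run accepts iff $s\not\preceq t$. The construction takes $\tO(|G|+|x|+N)$ time, and it can also be carried out in $\polylog N$ work space. The same holds for $\leq$ and for the equivalences induced by $\preceq$ and $\leq$.
\end{theorem}

We describe the whole run by a matrix system with $\polylog N$ equations, in which the matrix entries stand for instants of time. Throughout, \emph{small} means of size $\polylog N$ and constructible in $\polylog N$ time.

\subsection{Stream Machines}

Let $D=2^g$, $h=2g$ and $T=D^2$. We identify a position $z=aD+b\in[T]$ with the entry $(a,b)$, and call $a$ its \emph{round}.

A \emph{stream machine} has configurations that are small bit strings, an initial configuration $c_0$, and small circuits $\op{out}$, $\op{cell}$, $\op{req}$, $\op{next}$ and $\op{acc}$. It runs for $T$ steps on a graph on $[D]$. Step $t$ does the following.
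\begin{itemize}
\item[(i)] It emits the bit $\op{out}(t,c_t)$. The $D$ bits emitted in round $a$ describe a set $S_a\subseteq[D]$.
\item[(ii)] It receives a bit $i_t$. For $t=aD+b$ this is $[b\in\pre(S_{a-1})]$, or $0$ if $a=0$.
\item[(iii)] It writes $\op{cell}(t,c_t)$ into cell number $t$.
\item[(iv)] It computes $\op{req}(t,c_t)\in[T]\cup\{\op{none}\}$. A value other than $\op{none}$ is a \emph{request}, and the answer $y_t$ is the content of the cell with that number. Otherwise $y_t=0$.
\item[(v)] It moves to $c_{t+1}=\op{next}(t,c_t,y_t,i_t)$.
\end{itemize}
The run accepts if $\op{acc}(c_{T-1})=1$. We require it to be \emph{proper}: step $t$ may request only a cell numbered below $t$, and no cell is requested twice.

\begin{lemma}\label{stream}
In the setting of Theorem~\ref{main}, one can construct a stream machine with $D=O(N\log N)$ and a graph $G'$ on $[D]$ with $|G'|\leq|G|+|x|$, such that the run on $G'$ is proper and accepts iff $\Pi$ accepts $(G,x)$.
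\end{lemma}

From now on we write $G$ for $G'$.

\subsection{Data Structures}\label{arrays}

The matrices $\mathbf0=\step{\varnothing}{\varnothing}\mathbf0$ and $\mathbf1=\step{I}{\varnothing}\mathbf0$ are constant. For any $A\subseteq[D]$, the matrix $[a\in A]$ is $\step{E}{\varnothing}\mathbf0$, where $E$ is the identity on $A$. The matrix $[b\in A]$ is $\step{I}{F}\mathbf0$, where $F$ is the identity on $[D]\setminus A$. So all matrices $[z_i=\beta]$ are available. By De Morgan's laws, so is every predicate of $z$ that has a small circuit.

The operation $(\op{flip}_iX)(z)=X(z\oplus2^i)$ has the form $\step{E}{I}$ or $\step{I}{E}$ for a permutation $E$. From it we define
\begin{align*}
\op{shift}\,X&=\textstyle\bigvee_{j<h}\big([z\equiv2^j \bmod 2^{j+1}]\wedge\op{flip}_0\cdots\op{flip}_jX\big),\\
\op{swap}_iX&=([z_i=z_{i+g}]\wedge X)\vee([z_i\neq z_{i+g}]\wedge\op{flip}_i\op{flip}_{i+g}X).
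\end{align*}
Then $(\op{shift}\,X)(z)=X(z-1)$ for $z>0$, and $(\op{shift}\,X)(0)=0$. The matrix $\op{swap}_0\cdots\op{swap}_{g-1}X$ is the transpose $X^\top$.

An \emph{array} of width $\lambda$ is a family of $2\lambda$ matrices $X^{j,\beta}$, its \emph{rails}, with $j\in[\lambda]$ and $\beta\in\{0,1\}$. At position $z$ it \emph{holds} the string $u$ if $X^{j,\beta}(z)=[u_j=\beta]$ for all $j,\beta$. It is \emph{blank} at $z$ if all its rails vanish there. All our arrays have small width. We use three kinds of operation on them.
\begin{itemize}
\item[(i)] $\op{flip}_i$, $\op{shift}$, and restriction to the positions satisfying a small predicate. These act rail by rail.
\item[(ii)] The union $X\sqcup Y$, which is the disjunction rail by rail. We apply it to arrays that are never both non-blank at one position.
\item[(iii)] The pointwise application $f(X_1,\dots,X_r)$ of a partial function whose value and domain have small circuits. It holds $f(z,u_1,\dots,u_r)$ at $z$ if each $X_i$ holds a string $u_i$ there and $f$ is defined. It is blank if $f$ is undefined or some argument is blank.
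\end{itemize}
To implement (iii), compute both rails of every gate of the circuits by De Morgan's laws. Then conjoin every output rail with the positive rail of the domain predicate, and with $X_i^{0,0}\vee X_i^{0,1}$ for each $i$. A special case is $X\,|\,Y$, which copies $X$ at the positions where both arrays hold a string.

Each operation above is an acyclic group of $\polylog N$ equations, and each of these equations has weight $O(D)$.

\subsection{Computing pre}\label{oracle}

Let $\ar{Out}$ be the array of emitted bits, with rails $\ar{Out}^0$ and $\ar{Out}^1$. We put
\begin{equation}\label{rails}
U^0=\step{I}{G}\ar{Out}^0,\qquad U^1=\big(\step{G}{I}(\ar{Out}^1)^\top\big)^\top .
\end{equation}
Suppose that row $a$ of $\ar{Out}$ holds the bits of $S_a$. Then $U^0(a,b)$ says that every successor of $b$ lies outside $S_a$, and $U^1(a,b)$ says that some successor lies inside. So these are the two rails of $[b\in\pre(S_a)]$. The array of received bits is
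\[
\ar{In}^0=\step{\op{dec}}{I}U^0\vee[a=0],\qquad \ar{In}^1=\step{\op{dec}}{I}U^1 .
\]
The graph occurs only in~\eqref{rails}. Its two copies serve all $D$ rounds, although each round may depend on the answers to the previous ones.

\subsection{Routing Requests}\label{memory}

Let $Q_h$ hold the values of $\op{req}$, and let $\ar{Cell}$ hold the contents of the cells. We carry each request to the position it names and bring the answer back along the same route. A route must not depend on later requests, since these may depend on its answer.

An \emph{$l$-block} is an interval $[j2^l,(j+1)2^l)$. For $l=h-1,\dots,0$ we define an array $Q_l$ with this intended content: each $l$-block lists, from its first position and in order of issue, the requests for cells in that block, and is blank afterwards. The requests fit because they are distinct. In particular, $Q_0$ is non-blank exactly at the requested cells.

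To pass from $Q_l$ to $Q_{l-1}$, we treat separately the two \emph{lanes} $\beta\in\{0,1\}$. Lane $\beta$ consists of the requests $r$ with $r_{l-1}=\beta$. Each pair $(l,\beta)$ has its own arrays $C$, $F_0,\dots,F_l$ and $B_0,\dots,B_l$.

\begin{itemize}
\item[(1)] \emph{Ranks.} $C$ holds $0$ at the first position of each $l$-block. At any other position $z$ it holds
\[
C(z-1)+[\,Q_l(z-1)\text{ is in lane }\beta\,].
\]
This is a shifted pointwise application to $C$ and $Q_l$, restricted to these positions and united with a constant array.

\item[(2)] \emph{Packets.} If $Q_l$ holds at $z$ a request $r$ of lane $\beta$, then $F_0$ holds there the packet $(r,d)$ with destination
\[
d=2^{l-1}\lfloor r/2^{l-1}\rfloor+C(z).
\]
Elsewhere $F_0$ is blank.

\item[(3)] \emph{Forward routing.} The partial function $\op{stay}_i$ keeps a packet at $z$ if $d_i=z_i$, and $\op{move}_i$ keeps it if $d_i\neq z_i$. For $i<l$,
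\[
F_{i+1}=\op{stay}_i(F_i)\sqcup\op{flip}_i(\op{move}_i(F_i)).
\]
The array $Q_{l-1}$ is the union, over both lanes, of the first components of $F_l$.

\item[(4)] \emph{Answers.} We put $A_0=\ar{Cell}\,|\,Q_0$. For each $(l,\beta)$ we put $B_l=A_{l-1}\,|\,F_l$ and, for $i<l$,
\[
B_i=\big(B_{i+1}\,|\,\op{stay}_i(F_i)\big)\sqcup\big((\op{flip}_iB_{i+1})\,|\,\op{move}_i(F_i)\big).
\]
The array $A_l$ is the union of the arrays $B_0$ of both lanes.
\end{itemize}
Finally, $\ar{Ans}$ is the union of $A_h$ and the array that holds $0$ wherever $Q_h$ holds $\op{none}$.

\begin{lemma}\label{collision}
If $Q_l$ has its intended content, then no two packets of a lane occupy the same position of any $F_i$, and $Q_{l-1}$ has its intended content.
\end{lemma}

\subsection{Correctness}

Let $\ar{Init}$ hold $c_0$ at position $0$ and be blank elsewhere. We close the system with the equations
\begin{gather*}
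\ar{Conf}=\ar{Init}\sqcup\op{shift}\big(\op{next}(\ar{Conf},\ar{Ans},\ar{In})\big),\\
\ar{Out}=\op{out}(\ar{Conf}),\qquad \ar{Cell}=\op{cell}(\ar{Conf}),\qquad Q_h=\op{req}(\ar{Conf}).
\end{gather*}

\begin{lemma}\label{correct}
If the run of the stream machine is proper, then in the least solution $\ar{Conf}$ holds $c_t$ at every position $t\in[T]$.
\end{lemma}

Theorem~\ref{main} now follows from Lemmas~\ref{system}, \ref{stream} and~\ref{correct}; the details are in the appendix.

\subsection{Complexity}

The following corollaries hold for simulation and for stuttering simulation alike.

\begin{corollary}[\textbf{Time}]\label{time}
Let $0<\varepsilon<\gamma\leq1$.
\begin{itemize}
\item[{\rm(i)}] Suppose that queries on $n$ states and $O(n^{1+\gamma})$ transitions can be answered in $O(n^{2+\gamma-\varepsilon})$ time. Then, for every symbolic program, the outcome of an $N$-bounded run with $|G|+|x|=O(N^{1+\gamma})$ can be computed in $\tO(N^{2+\gamma-\varepsilon})$ time.
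\item[{\rm(ii)}] Suppose that the preorder can be computed in $O(n^{3-\varepsilon})$ time. Consider a symbolic program that, on a graph with $n$ vertices, makes $q\geq n$ calls, executes $O(qn)$ other instructions and uses a memory of $O(n^2)$ words. Then it can be executed in $\tO(qn^{2-\varepsilon})$ time.
\end{itemize}
\end{corollary}

For $\gamma=1$, part~(i) covers NFA acceptance for words of length $n$ over a fixed alphabet. It covers $n$ synchronous steps of a network of $n$ NOR gates with unbounded fan-in. It also covers model checking a modal formula with $n$ distinct subformulas and unrestricted negation. Part~(ii) covers the usual fixpoint iterations for CTL and the $\mu$-calculus, within the stated resource bounds.

So the cubic bound for simulation is optimal, up to subpolynomial factors, as soon as one problem in this class needs $n^{3-o(1)}$ time. The best published general method we know for these programs is the OMv algorithm of Larsen and Williams~\cite{lw17}, which saves a factor $2^{\Omega(\sqrt{\log n})}$.

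Memory has been the other main concern in work on simulation~\cite{cece17}.

\begin{corollary}[\textbf{Space}]\label{space}
Let $0<\varepsilon<2$, and suppose that queries on $n$ states and $O(n)$ transitions can be answered with $O(n^{2-\varepsilon})$ bits of work space, in any amount of time. Then, for every $k\geq2$, every language decidable in word RAM time $O(|x|^k)$ is decidable in space $\tO(|x|^{k(1-\varepsilon/2)})$.
\end{corollary}

Williams~\cite{wil25} proved a polynomial saving of this kind for multitape Turing machines, and left the random-access case open.

\section{Small Quotients}

The Orthogonal Vectors (OV) problem gives two families $A,B$ of $r$ subsets of $[d]$ and asks whether $x\cap y=\varnothing$ for some $x\in A$ and $y\in B$. The \emph{OV hypothesis} states that there is no $\delta>0$ such that, for every constant $c$, the problem with $d=c\log r$ is solvable in $O(r^{2-\delta})$ time. It follows from SETH~\cite{wil05}.

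Stuttering lets many equivalent states reach the same behaviours along different inert transitions. Confirming that they are equivalent is already expensive.

\begin{theorem}\label{ov}
Assume the OV hypothesis, and let $\varepsilon>0$ and $c$ be constants. Neither of the following tasks can be done in $\tO((n+m)p^{1-\varepsilon}+p^c)$ time:
\begin{itemize}
\item[{\rm(i)}] computing the stuttering simulation partition, where $p$ is its number of blocks;
\item[{\rm(ii)}] testing whether a preorder, given as a partition into $p$ blocks and a relation on the blocks, is a stuttering simulation.
\end{itemize}
\end{theorem}

\subsection{The Case of LTSs}

In a labelled transition system (LTS), a transition must be matched by one with the same action. If the alphabet is part of the input, a similar reduction extends the quadratic bound of~\cite{gm24} to every density.

\begin{proposition}\label{lts}
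Assume the OV hypothesis, and let $\gamma,\varepsilon>0$. The simulation preorder of an LTS with $n$ states and $O(n^{1+\gamma})$ transitions cannot be computed in $O(n^{2+\gamma-\varepsilon})$ time.
\end{proposition}

The instances have no silent action, so the bound also holds for stuttering simulation on LTSs.

\section{Conclusion}

One simulation query can carry out any computation made of $n$ predecessor operations and $n^2$ further steps. This gives a reason for the $O(mn)$ barrier that does not depend on the hardness of a particular problem and does not exclude algorithms based on fast matrix multiplication. Stuttering leaves the complexity in $n$ and $m$ unchanged, and under the OV hypothesis it requires the product $pm$ even for small quotients. It remains open whether the cubic bound for KSs follows from the OMv conjecture itself.

\appendix
\section{Appendix}

\noindent\emph{Proof of Lemma~\ref{system}.}
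We may assume $j\neq k$ in the binary equations, since otherwise the right-hand side equals $\step{I}{I}X_j$. The states $L_i(a)$ and $R_i(b)$ have label $i$. For every label $\lambda$ used in the construction we add a state $\top_\lambda$ with that label, and we add all transitions $\top_\lambda\to\top_\mu$. Then $\top_\lambda$ simulates every state labelled $\lambda$. The remaining transitions depend on the equation for $X_i$.
\begin{itemize}
\item[--] For $X_i=\step{E}{F}X_j$, add $L_i(a)\to L_j(a')$ for $a'\in E(a)$, and $R_i(b)\to R_j(b')$ for $b'\in F(b)$.
\item[--] For $X_i=X_j\vee X_k$, add $L_i(a)\to L_j(a),L_k(a)$ and $R_i(b)\to R_j(b),R_k(b)$.
\item[--] For $X_i=X_j\wedge X_k$, add states $L'_i(a)$, $R^j_i(b)$ and $R^k_i(b)$, all with a new label $i'$, and the transitions
\begin{gather*}
L_i(a)\to L'_i(a),\qquad L'_i(a)\to L_j(a),L_k(a),\qquad R_i(b)\to R^j_i(b),R^k_i(b),\\
R^j_i(b)\to R_j(b),\top_k,\qquad R^k_i(b)\to R_k(b),\top_j .
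\end{gather*}
\end{itemize}
The size bounds are immediate.

Put $Y_i(a,b)=[L_i(a)\not\preceq R_i(b)]$. For equally labelled $s$ and $t$, we have $s\not\preceq t$ iff some successor of $s$ is simulated by no successor of $t$. So $Y$ satisfies the equations of the first two kinds. In the third case, $L'_i(a)\preceq R^j_i(b)$ iff $Y_j(a,b)=0$, and likewise for $k$. Hence $Y_i=Y_j\wedge Y_k$. Thus $Y$ is a solution, and it lies above the least solution $X$.

Conversely, consider the relation made of the following pairs:
\begin{itemize}
\item[--] $(L_i(a),R_i(b))$ whenever $X_i(a,b)=0$;
\item[--] $(L'_i(a),R^j_i(b))$ whenever $X_j(a,b)=0$, for either argument $X_j$ of a conjunction;
\item[--] $(s,\top_{\ell(s)})$ for every state $s$.
\end{itemize}
Since $X$ satisfies the equations, this relation is a simulation. So $X_i(a,b)=0$ implies $Y_i(a,b)=0$. \qed

\bigskip
\noindent\emph{Proof of Lemma~\ref{phi}.}
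Let $s\leq t$, and suppose that (a) fails for the relation $\leq$. We check (b). If $s\to s'$ is inert, then $s'\leq s\leq t$ by~\eqref{inert}. If it is visible, take a path $t_0\to\dots\to t_k$ that answers it. The labels exclude $k=0$. If $k\geq2$, then $s\leq t_1$ and $t\to t_1$ is inert, which is (a). So $k=1$, the transition $t\to t_1$ is visible, and $s'\leq t_1$. Hence ${\leq}\subseteq\Phi({\leq})$.

Now let $R\subseteq\Phi(R)$ and $s\,R\,t$. Apply (a) for as long as possible. Since there is no inert cycle, we obtain a path $t=t_0\to\dots\to t_j$ with $s\,R\,t_i$ for all $i\leq j$, such that (b) holds for $(s,t_j)$. This path answers every inert transition of $s$. Extended by the transition that (b) provides, it answers any visible one. So $R$ is a stuttering simulation and is contained in $\leq$. \qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{equiv}.}
Remove the inert cycles, and add isolated states so that the state set is $[n]$. Let $\tau$ and $\nu$ be the inert and the visible transitions, and view $\ell$ as a relation on $[n]$. Consider this system of dimension $n$:
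\begin{gather*}
V=\step{\op{dec}}{\op{dec}}V,\qquad V'=\step{\op{dec}^{-1}}{\op{dec}^{-1}}V',\\
Y=\step{\ell}{\ell}(V\vee V')\ \vee\ \Big(\step{I}{\tau}Y\wedge\big(\step{\tau}{I}Y\vee\step{\nu}{\nu}Y\big)\Big).
\end{gather*}
The first equation says that $V(a,b)=1$ iff $a>0$ and either $b=0$ or $V(a-1,b-1)=1$. So $V(a,b)=[a>b]$, and symmetrically $V'(a,b)=[a<b]$. The first disjunct for $Y$ is therefore $[\ell(s)\neq\ell(t)]$. The second says that (a) and (b) both fail for the complement of $Y$. By Lemma~\ref{phi}, the least $Y$ is the complement of $\leq$. The system has $O(1)$ equations and weight $O(n+m)$, so Lemma~\ref{system} gives the first reduction.

For the second, take states $(s,i)$ with $i\in\{0,1\}$, labels $(\ell(s),i)$, and transitions $(s,i)\to(s',1-i)$ for $s\to s'$. Clearly $s\preceq t$ iff $(s,0)\preceq(t,0)$. There is no inert transition, so every answering path has length exactly one. Hence $\leq$ and $\preceq$ coincide on this structure. \qed

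\bigskip
\noindent\emph{Proof of Lemma~\ref{stream}.}
\textbf{Input.} Let $r=\lceil\sqrt{|x|}\rceil$. Add vertices $u_i,v_j$ for $i,j<r$, with an edge $(u_i,v_j)$ iff bit $jr+i$ of $x$ is $1$. The program can recover $x$ from the $r$ sets $\pre(\{v_j\})$ in $O(N^2)$ instructions. The numbers $n$ and $|x|$ are placed in the initial configuration. So, after multiplying $N$ by a constant, we may assume that the memory is initially zero.

\textbf{Memory.} Let $w=O(\log N)$ be the word length. We represent the memory by a binary trie of depth $w$ whose nodes are cells. An inner node stores the cell numbers of its children, a leaf stores a word, and a null pointer stands for a subtree of zeros. The configuration contains the registers, the program counter, the number of the root, and $O(w^2)$ bits of scratch space.

To read or write an address, the machine requests the existing nodes on its path, one per step, and keeps them in the scratch space. It then writes new copies of all nodes of the path, from the leaf upwards, and records the new root. Each requested cell was written earlier. After the access it is unreachable from the root, so it is never requested again. Hence the run is proper. Fix $\kappa=O(\log N)$ with $\kappa\geq5$ such that $\kappa$ steps suffice for any ordinary instruction.

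\textbf{Calls.} Let $D$ be the least power of two with $D\geq\kappa(N+2)$. Obtain $G'$ by renaming each vertex $v$ as $\kappa(v+1)$; the other elements of $[D]$ are isolated. To execute a call, the machine waits for the next round. In that round it fetches the bit of each $v$ from memory and emits it at offset $\kappa(v+1)$, emitting $0$ at all other offsets. In the following round it receives the answer for $v$ at the same offset and stores it. The spacing leaves $\kappa$ steps for each of these accesses.

A call takes at most $3D$ steps. The whole run thus takes at most $3ND+\kappa N^2\leq4ND<T$ steps, after which the machine idles. All its functions are computable in $\polylog N$ time, so they have small circuits. \qed

\bigskip
\noindent\emph{Proof of Lemma~\ref{collision}.}
At a position $z$ that holds a request, all earlier positions of the $l$-block are non-blank. So $C(z)$ counts the earlier requests of the lane in that block. If the request at $z$ is in the lane, this count is below $2^{l-1}$, because requests are distinct. Hence $d$ is the intended position of the request in $Q_{l-1}$, and it lies in the $l$-block of $z$.

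In $F_i$, the packet is at the position whose lowest $i$ bits are those of $d$ and whose other bits are those of $z$. Suppose that two packets of a lane, with origins $z\neq z'$ and destinations $d,d'$, first meet in $F_i$. Then $z$ and $z'$ agree on all bits from $i$ upwards. So they lie in the same $l$-block and $|z-z'|<2^i$. Also $d\equiv d'\pmod{2^i}$. But the definition of the ranks gives $0<|d-d'|\leq|z-z'|$, a contradiction. So no packets meet, and in $F_l$ every packet is at its destination. The two lanes end in different halves of each $l$-block. \qed

\bigskip
\noindent\emph{Proof of Lemma~\ref{correct}.}
We first exhibit a solution. Give $\ar{Conf}$, $\ar{Out}$, $\ar{In}$, $\ar{Cell}$ and $Q_h$ the values they have in the run, and give the other $Q_l$ their intended content. Let $C$ hold its count at every position whose predecessors in the $l$-block are all non-blank in $Q_l$, and let it be blank elsewhere. Let the $F_i$ hold the packets as in Lemma~\ref{collision}. Wherever $Q_l$ or $F_i$ carries a request $r$, let the corresponding $A_l$ or $B_i$ hold the content of cell $r$, and let these arrays be blank elsewhere. Let $\ar{Ans}$ hold $y_t$ at $t$. These values determine all auxiliary unknowns.

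The equations of Section~\ref{oracle} hold by the discussion there. The equations for $C$ hold by definition, and the forward equations hold by Lemma~\ref{collision}. The backward equations hold because each position occupied in $F_i$ copies the answer from the position of the same packet in $F_{i+1}$. The last four equations restate the definition of the run. So this assignment is a solution, and the least solution lies below it.

Call a non-blank entry of this assignment \emph{attained} if the least solution agrees with it on all rails. The operations of Section~\ref{arrays} propagate this property. An entry of a pointwise application is attained when its arguments at that position are. An entry of a union, restriction, flip or shift is attained when the one entry it copies is.

We show by induction on $t$ that $\ar{Conf}(t)$ is attained. For $t=0$ this follows from $\ar{Init}$. Suppose it holds at $0,\dots,t$. Then $\ar{Out}$, $\ar{Cell}$ and $Q_h$ are attained at these positions. The entry $\ar{In}(t)$ depends only on the previous round of $\ar{Out}$, so it is attained. If step $t$ makes no request, $\ar{Ans}(t)$ is attained too.

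Otherwise, call a request \emph{early} if it is issued by step $t$ at the latest. We claim that all entries of the $Q_l$ and $F_i$ that carry early requests are attained, and argue by downward induction on $l$. Let an early request be at position $z$ of $Q_l$. The earlier positions of its $l$-block hold early requests or, if $l=h$, values $\op{none}$ from earlier steps. All these entries are attained, so $C$ is attained up to $z$ in that block. The packet is therefore attained in $F_0$, then in $F_1,\dots,F_l$, and then in $Q_{l-1}$. This proves the claim.

Let $r$ be the request of step $t$. Since $r<t$, the entry $\ar{Cell}(r)$ is attained, and hence so is $A_0(r)$. Following the route of the packet backwards, each entry of the $B_i$ and $A_l$ on it is attained, up to $A_h(t)$. So $\ar{Ans}(t)$ is attained in this case as well. Hence $\ar{Conf}(t+1)$ is attained. \qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{main}.}
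Apply Lemma~\ref{stream}, build the system above, and add the array $\op{acc}(\ar{Conf})$. Let $X_i$ be its positive rail. By Lemma~\ref{correct}, the run accepts iff $X_i(D-1,D-1)=1$ in the least solution.

The system uses $O(h^2)$ array operations, so it has $\polylog N$ equations. Two of them have weight $|G'|+D$, and all others have weight $O(D)$. Lemma~\ref{system} gives a KS of the stated size, with $s=L_i(D-1)$ and $t=R_i(D-1)$. The list of equations is small. Every relation in it other than $G'$ is a partial function computable in $\polylog N$ time, and the edges of $G'$ are read directly from $G$ and $x$. This gives the time and space bounds.

For equivalence we use the gadget of~\cite{gm24}. Add two states $s',t'$ with a common label and transitions $s'\to s$, $s'\to t$ and $t'\to t$. They are simulation equivalent iff $s\preceq t$. For the stuttering versions, apply the second reduction in the proof of Theorem~\ref{equiv}, which has $L=R$ and meets the same time and space bounds. \qed

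\bigskip
\noindent\emph{Proof of Corollary~\ref{time}.}
Part~(i) is immediate from Theorem~\ref{main}.

For~(ii), cut the run into $O(q/n)$ segments, each ending as soon as it has made $n$ calls or $n^2$ other instructions. A segment is the run of a fixed symbolic program whose string $x$ contains the current memory and registers. We let this program end by reading through its memory. Its run is $N$-bounded for some $N=\tO(n)$.

By Lemmas~\ref{system} and~\ref{correct}, the preorder of the resulting KS displays every configuration of the stream machine. So it displays the final memory and registers, which form the input of the next segment. Each segment costs $\tO(n^{3-\varepsilon})$ time. \qed

\bigskip
\noindent\emph{Proof of Corollary~\ref{space}.}
Apply Theorem~\ref{main} with $G$ empty and $N=O(|x|^{k/2})$. Since $|x|=O(N)$, the KS has $\tO(N)$ states and transitions. Add isolated states until there are as many states as transitions. Run the assumed algorithm, recomputing each bit of its input in $\polylog N$ space when it is needed. The total space is $\tO(N^{2-\varepsilon})$. \qed

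\bigskip
\noindent\emph{Proof of Theorem~\ref{ov}.}
We may assume $\varepsilon\leq1$ and $c\geq2$. Let $A,B$ be an OV instance with $d=O(\log r)$. Put $k=\lceil r^{1/c}\rceil$ and split $B$ into $O(r/k)$ parts of size at most $k$.

For a part $B'$, build a KS with states $u$, $s_x$ for $x\in A$, $v_i$ for $i\in[d]$, and $t_y,e_y$ for $y\in B'$. Each $e_y$ has a label of its own, and all other states share one label. The transitions are
\[
u\to t_y,\qquad t_y\to e_y,\qquad s_x\to v_i\ \ (i\in x),\qquad v_i\to t_y\ \ (i\in y).
\]
The structure has size $O(rd)$.

Observe that if $\ell(s)=\ell(t)$ and $s'\leq t$ for every successor $s'$ of $s$, then $s\leq t$, by answering with paths of length zero. By~\eqref{inert}, $t_y\leq u$ for all $y$. The observation then gives $v_i\leq u$ and $s_x\leq u$.

If $x$ meets every $y\in B'$, then \eqref{inert} and transitivity give $t_y\leq s_x$ for all $y$, and so $u\leq s_x$. If $x\cap y=\varnothing$ for some $y\in B'$, then the label of $e_y$ is reachable from $u$ but not from $s_x$, and so $u\not\leq s_x$. Hence $A\times B'$ has no disjoint pair iff all $s_x$ are equivalent to $u$. In that case $p\leq2k+d+1$.

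For~(i), run the assumed algorithm for the time it is allowed when $p\leq2k+d+1$, which is $\tO(rk^{1-\varepsilon})$. If it has not stopped, there is a disjoint pair. Otherwise its output decides the question.

For~(ii), compute $\leq$ on the structure without the states $s_x$. By Theorem~\ref{equiv} and~\cite{hhk95}, this takes $\tO(k^2)=\tO(r)$ time. Then insert all $s_x$ into the block of $u$. If there is no disjoint pair, the resulting preorder is $\leq$. Otherwise it contains a pair outside $\leq$ and is not a stuttering simulation. Testing it takes $\tO(rk^{1-\varepsilon})$ time.

In both cases, the total over all parts is $\tO(r^2/k^{\varepsilon})=\tO(r^{2-\varepsilon/c})$. This contradicts the OV hypothesis. \qed

\bigskip
\noindent\emph{Proof of Proposition~\ref{lts}.}
We may assume $\varepsilon\leq1$. Put $k=\lceil r^{1/(1+\gamma)}\rceil$. Repeating sets if necessary, index $A$ as $x_{j,a}$ with $j<k$ and $a<\lceil r/k\rceil$. Split $B$ into $O(r/k)$ parts of size at most $k$.

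For a part $B'$, take as actions the indices $a$ and a symbol $f_y$ for each $y\in B'$. The states are $u$, $s_j$, $v_i$, $t_y$ and a sink $e$, and the transitions are
\[
u\xrightarrow{a}t_y,\qquad t_y\xrightarrow{f_y}e,\qquad s_j\xrightarrow{a}v_i\ \ (i\in x_{j,a}),\qquad v_i\xrightarrow{f_y}e\ \ (i\in y).
\]
Then $t_y\preceq v_i$ iff $i\in y$. So $u\preceq s_j$ iff every $x_{j,a}$ meets every $y\in B'$.

The LTS has $O(k+d)$ states and $O(rd)$ transitions. After padding with isolated states it has $n=\tO(k)$ states and $O(n^{1+\gamma})$ transitions. The assumed algorithm would solve OV in $\tO((r/k)\,k^{2+\gamma-\varepsilon})=\tO(r^{2-\varepsilon/(1+\gamma)})$ time. \qed

\end{document}
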